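\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\def\Z{\mathbb Z}\def\R{\mathbb R}\def\C{\mathbb C}
\def\x{\mathbf x}\def\y{\mathbf y}\def\bP{\mathbf P}\def\bE{\mathbf E}
\def\w{\mathfrak w}
\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}

\begin{document}
\title{\bf Universality of elliptic correlation kernels\\ for noncolliding Brownian bridges on a circle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Noncolliding Brownian bridges on a circle are solved by theta functions when they are pinned at equidistant configurations. We prove that the elliptic structure is universal. For arbitrary pinned configurations of $N$ points whose gaps are of order $1/N$ and whose empirical measures converge, we determine the pointwise asymptotics of the spatio-temporal correlation kernel at macroscopic distances. It is a ratio of Jacobi theta functions, evaluated in a conformal coordinate given by the complex Burgers equation. We deduce that the winding number is asymptotically discrete Gaussian, and that the density fluctuations are those of a Gaussian free field plus an independent harmonic term proportional to the winding number. No smoothness of the pins is assumed. The proof replaces determinant evaluations by a maximum principle and a zero-free strip for Bloch solutions of the heat equation.
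\end{abstract}

\section{Introduction}

Fix $T>0$, and let $p_t(x)=\sqrt{N/2\pi t}\,e^{-Nx^2/2t}$. A configuration of $N$ points on $\R/\Z$ is a strictly increasing sequence $a=(a_j)_{j\in\Z}$ with $a_{j+N}=a_j+1$. Take two configurations $a,b$, called the \emph{pins}. For $w\in\Z$, let $Z_w$ be the total mass of $N$-tuples of Brownian paths with transition density $p_t$ such that
\[
x_j(0)=a_j,\qquad x_j(T)=b_{j+w},\qquad x_1(t)<\dots<x_N(t)<x_1(t)+1 .
\]
Summing these measures over $w$ and normalizing gives the law $\bP$ of the \emph{noncolliding Brownian bridges} on the circle. The integer $w$ is the \emph{winding number}. These paths also describe the eigenangles of a Brownian bridge on ${\rm U}(N)$ between two conjugacy classes, that is, Yang--Mills theory on a cylinder \cite{GM}.

A function has \emph{multiplier} $\lambda$ if $u(x+1)=\lambda u(x)$. Put $p^\lambda_t(x)=\sum_n\lambda^{-n}p_t(x+n)$ and ${\sf M}^\lambda=(p^\lambda_T(b_j-a_i))_{1\le j,i\le N}$. The Karlin--McGregor formula on the circle \cite{Ful,LW} reads
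\begin{equation}\label{KM}
\det{\sf M}^\lambda=\sum_w Z_w\big((-1)^{N-1}/\lambda\big)^w .
\end{equation}
For $\beta\in\R$ let $\bP^\beta\propto e^{-\beta w}\bP$ and $\lambda=(-1)^{N-1}e^\beta$. By the Eynard--Mehta theorem \cite{BR}, the process is determinantal under $\bP^\beta$. With $\x=(t,x)$ and $\y=(s,y)$, its kernel is
\begin{equation}\label{K}
K^\beta(\x,\y)=\sum_{i,j=1}^Np^\lambda_t(x-a_i)\,({\sf M}^\lambda)^{-1}_{ij}\,p^\lambda_{T-s}(b_j-y)-{\bf 1}(t>s)\,p^\lambda_{t-s}(x-y).
\end{equation}

Katori \cite{Kat} studied equidistant pins, on the circle and in intervals. There the determinants are Macdonald denominators, and the one-time kernels are sums of biorthogonal theta functions. He viewed the pins as boundary conditions on a space-time cylinder and asked for the spatio-temporal kernels. For general pins neither the product formula nor the biorthogonal functions are available, and it is not clear whether anything elliptic survives. We show that it does, under the following assumption.
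\begin{description}
\item[{[A]}] There is $\kappa>0$ such that all gaps $a_{j+1}-a_j$ and $b_{j+1}-b_j$ lie in $[\kappa/N,1/(\kappa N)]$. As $N\to\infty$, the empirical measures of $a$ and $b$ converge weakly to $\rho_0\,dx$ and $\rho_T\,dx$.
\end{description}
The densities need not be continuous, no rate of convergence is required, and the microscopic arrangement is arbitrary. The pair $(\rho_0,\rho_T)$ determines a conformal map $\zeta$ of the cylinder onto $\{0<\Im\zeta<\ell\}/\Z$. We prove that \eqref{K} is asymptotically built from
\begin{equation}\label{S}
S_\gamma(v)=e^{-\gamma v}\,\frac{\vartheta_1'(0)\,\vartheta_0(v-\eta)}{\vartheta_1(v)\,\vartheta_0(\eta)},\qquad \eta=\frac{\ell\gamma}{\pi},
\end{equation}
where the theta functions have modulus $2i\ell$. Apart from an oscillating prefactor, the microscopic details of the pins enter only through the real number $\gamma$. From the kernel we obtain the joint limit law of the density fluctuations and the winding number.

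The closest earlier results are the following. Liechty and Wang \cite{LW} treated bridges on the circle with a common starting and ending point by discrete orthogonal polynomials, and found a discrete Gaussian winding number. Their pins do not satisfy {\bf[A]}. On the line, edge and bulk statistics for regular boundary data were obtained by Huang \cite{H1} and by Aggarwal and Huang \cite{AH}. For random tilings, Gaussian free field fluctuations in the complex structure of the Burgers equation are the Kenyon--Okounkov conjecture, and a discrete Gaussian term is expected on multiply connected domains \cite{Gor}. Results of this type are known for classes of domains without frozen regions \cite{Ken,CLR}, for an exactly solvable model on the cylinder \cite{ARV}, for gluings of trapezoids \cite{BGG}, and for polygons \cite{H2}. To our knowledge, neither the macroscopic asymptotics of \eqref{K} nor the law of the fluctuations has been obtained for general pins on the circle.

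Our proof compares $K^\beta$ with one exact solution $\psi$ of the heat equation, which starts from $a$ and vanishes on $b$. Comparison with a reference solution is also the idea behind the T-graphs of \cite{Ken,CLR}. The main points here are a maximum principle for Wronskians with $\psi$, and the fact that $\psi$ has no nonreal zeros in a strip of width independent of $N$. For the latter we adapt the modulus of continuity method of Kiselev, Nazarov and Volberg \cite{KNV} and the nonlinear maximum principle of Constantin and Vicol \cite{CV}.

Section \ref{s2} constructs $\psi$. Section \ref{s3} states and proves the kernel asymptotics, and Section \ref{s4} treats the winding number and the fluctuations. Section \ref{s5} contains concluding remarks. Theta function formulas and two analytic estimates are placed in the appendices.

\section{Bloch Solutions of the Heat Equation}\label{s2}
\subsection{Maximum principle}

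A \emph{solution} is a real solution of
\begin{equation}\label{heat}
\partial_tu=u''/2N,
\end{equation}
where a prime denotes $\partial_x$. It is a \emph{Bloch solution} if it has a real multiplier. The solutions in this section are real analytic in $(t,x)$.

We use Sturm's theorem \cite{Ang} in the following form. For a nonzero Bloch solution and $t_1<t_2$, the number of distinct zeros per period at time $t_2$ is at most that at time $t_1$. It is strictly smaller if some zero at time $t_2$ is multiple. We also use the \emph{boosts}
\begin{equation}\label{boost}
u\mapsto e^{\theta x+\theta^2(t-t_*)/2N}\,u\big(t,x+\theta(t-t_*)/N\big),\qquad\theta\in\C .
\end{equation}
They preserve \eqref{heat} and multiply the data at time $t_*$ by $e^{\theta x}$.

For a solution $\psi$ put $Q_\psi=\psi'^2-\psi\psi''$. Where $Q_\psi>0$, define
\[
B_\psi[u]=(u\psi'-u'\psi)/Q_\psi .
\]
At the zeros of $\psi$ this equals $u/\psi'$. The solutions $\psi'$ and $x\psi+(t-t_*)\psi'/N$ satisfy
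\begin{equation}\label{barrier}
B_\psi[\psi']=1,\qquad B_\psi\Big[x\psi+\frac{t-t_*}N\psi'\Big]=\frac{t-t_*}N-\frac{\psi^2}{Q_\psi}.
\end{equation}

\begin{lem}\label{MP}
Let $u,\psi$ be solutions on $(t_0,t_1]\times\R$ with $Q_\psi>0$, and let $B=B_\psi[u]$ be periodic in $x$. Then $B$ is bounded above by the larger of $\limsup_{t\downarrow t_0}\max_xB$ and the maximum of $B(t_1,\cdot)$ over the zeros of $\psi(t_1,\cdot)$.
\end{lem}
\begin{proof}
Otherwise $B$ is not constant and attains its maximum $B^*$ at a point $(t,x)$ with $t<t_1$ or $\psi(t,x)\ne0$. Put $v=B^*\psi'-u-c\psi$. Then $v\psi'-v'\psi\ge0$, with equality at $(t,x)$, so we can choose $c$ such that $v=v'=0$ there. By analyticity, $v(t,\cdot)$ vanishes at $x$ to a finite order $n\ge2$. Hence $\varepsilon^{-n}v(t+N\varepsilon^2\sigma,x+\varepsilon\xi)$ converges, with its derivatives, to a nonzero multiple of $H_n=e^{\sigma\partial_\xi^2/2}\xi^n$. For $\sigma<0$ this polynomial has $n$ simple real zeros.

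If $\psi(t,x)\ne0$, the leading term of $v\psi'-v'\psi$ is a multiple of $\partial_\xi H_n$, which changes sign. If $\psi(t,x)=0$, it is a multiple of $H_n-\xi\partial_\xi H_n$. For odd $n$ this is odd in $\xi$. For even $n\ge4$ it has opposite signs at consecutive positive zeros of $H_n$. For $n=2$ it equals $\sigma-\xi^2$, and $\sigma>0$ is allowed because $t<t_1$. Each case is a contradiction.
\end{proof}

\begin{lem}\label{Qpos}
Let $\psi$ be a Bloch solution with $Q_\psi>0$ and $N$ zeros per period at time $t_0$, and with at least $N$ zeros per period at time $t_1>t_0$. Then it has $N$ simple zeros per period and $Q_\psi>0$ for all $t\in[t_0,t_1]$.
\end{lem}
\begin{proof}
The first claim is Sturm's theorem. At time $t_0$, the function $\psi'/\psi$ decreases strictly between zeros, so $\psi'-c\psi$ has exactly $N$ zeros for every real $c$. Later it has at least $N$ by Rolle's theorem, so none of them is multiple. Thus $Q_\psi$ cannot vanish where $\psi\ne0$. At the zeros of $\psi$ it equals $\psi'^2>0$.
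\end{proof}

A solution \emph{has sources at $a$} if it is of the form $\sum_{i\in\Z}c_i\,p_t(x-a_i)$.

\begin{lem}\label{small}
Let $\psi=\sum_ic_ip_t(x-a_i)\neq0$ be a Bloch solution with at least $N$ zeros per period at time $t_1$. Then $c_ic_{i+1}<0$ for all $i$, and $\psi$ has $N$ simple zeros per period and $Q_\psi>0$ on $(0,t_1]$. Let
\[
u=\sum_ic_i\big(s_i\,p_t'(x-a_i)+r_i\,p_t(x-a_i)\big),
\]
where $s_i$ is periodic, $r_i$ grows at most linearly, and $B_\psi[u]$ is periodic. Then, for fixed $N$ and $t\downarrow0$,
\[
\min_i s_i-O(t)\le B_\psi[u]\le\max_i s_i+O(t).
\]
If all $s_i=0$, then $B_\psi[u]=\frac tN\big(\frac{r_{i+1}-r_i}{a_{i+1}-a_i}+o(1)\big)$ at the zero of $\psi$ between $a_i$ and $a_{i+1}$.
\end{lem}
\begin{proof}
Between two consecutive nonzero sources, all other terms are exponentially small as $t\downarrow0$. So for small $t$ the zeros correspond to the sign changes of $(c_i)$, and Sturm's theorem forces alternation. On $[a_i,a_{i+1}]$ put $A_i=|c_i|p_t(x-a_i)$, $k_i=N(a_i-x)/t\le0\le k_{i+1}$ and $d=k_{i+1}-k_i$. Up to errors exponentially small compared with $A_i^2+A_{i+1}^2$,
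\begin{align*}
Q_\psi&=\tfrac Nt(A_i-A_{i+1})^2+d^2A_iA_{i+1},\\
u\psi'-u'\psi&=\tfrac Nt(A_i-A_{i+1})(s_iA_i-s_{i+1}A_{i+1})\\
&\quad+d\,(s_{i+1}k_{i+1}-s_ik_i+r_{i+1}-r_i)A_iA_{i+1}.
\end{align*}
Thus $Q_\psi>0$ for small $t$, and Lemma \ref{Qpos} applies. If all $s_i\ge0$, the second expression is at least $-O(t)Q_\psi$. Applying this to $u-(\min s)\psi'$ and $(\max s)\psi'-u$ gives the bounds. The last claim follows by setting $A_i=A_{i+1}$.
\end{proof}

\subsection{Zeros of the determinant and nodal lines}

Let $D(\gamma)=\det{\sf M}^\lambda$ with $\lambda=(-1)^Ne^\gamma$, so that $D(\gamma)=\sum_wZ_w(-e^{-\gamma})^w$. Its zeros correspond to functions with sources at $a$ and multiplier $\lambda$ which vanish at all points $(T,b_j)$.

\begin{prop}\label{Bloch}
Modulo $2\pi i$, the zeros of $D$ are real and simple. They can be labelled $\gamma_k$, $k\in\Z$, so that the nodal lines $\nu^k_j(t)$ of the corresponding solution $\psi_k$ run from $(a_j+a_{j+1})/2$ to $b_{j+k}$. Under {\bf[A]},
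\begin{equation}\label{gaps}
\frac\kappa N\le\nu^k_{j+1}-\nu^k_j\le\frac1{\kappa N},\qquad \nu^k_j\le\nu^{k+1}_j\le\nu^k_{j+1},\qquad\frac\kappa T\le\gamma_k-\gamma_{k+1}\le\frac1{\kappa T}.
\end{equation}
\end{prop}
\begin{proof}
Adding $t/T$ to all paths gives $Z_{w+N}=Z_we^{-N(w+\text{const})/T}$. Hence $D(\gamma+N/T)=\text{const}\cdot e^{N\gamma}D(\gamma)$, and $D$ has $N$ zeros modulo $2\pi i\Z+(N/T)\Z$.

Let $\gamma$ be a real zero. By Lemma \ref{small}, a nonzero real null vector of ${\sf M}^\lambda$ has no vanishing entry, so the null space is one-dimensional. Let $\psi$ be the corresponding solution. If the zero were multiple, differentiation in $\gamma$ would give a solution $u=\sum_ir_ic_ip_t(x-a_i)$ with $r_{i+N}=r_i+1$ which vanishes at all $(T,b_j)$. Then $B_\psi[u]$ is periodic, and it vanishes identically by Lemmas \ref{MP} and \ref{small}. So $u$ is a multiple of $\psi$, which is impossible.

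The set of pins is convex. The subset on which all zeros are real is closed. It is also open, since real zeros are simple and $D$ is real on $\R$. It contains $a_j=b_j=j/N$, for which $Z_w\propto e^{-w^2/2T}$ and the zeros are $(\Z+\frac12)/T$. So all zeros are real, and they depend smoothly on the pins. For equidistant pins the solutions are boosts of each other, and every label $k$ occurs once. This persists by continuity.

Now move the pins with periodic velocities $\dot a_j,\dot b_j$, and let $\psi=\psi_k$. The solution $u=-\dot\psi$ has the form in Lemma \ref{small} with $s_i=\dot a_i$ and $r_i=-\dot c_i/c_i$. The function $B_\psi[u]$ is periodic and equals $\dot\nu_j$ on the nodal lines. By Lemma \ref{MP}, $\dot\nu_j$ lies between the smallest and the largest velocity of the pins. Write $a^+_j=a_{j+1}$. Linear motion from $(a,b)$ to $(a^+,b^+)$ takes $\nu^k_j$ to $\nu^k_{j+1}$, which proves the first claim in \eqref{gaps}. Passing through $(a,b^+)$, where $\nu^k_j$ becomes $\nu^{k+1}_j$, proves the second.

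During the motion from $(a,b)$ to $(a,b^+)$, Lemma \ref{MP} shows that $B_\psi[u]$ lies between $\kappa/T$ and $1/(\kappa T)$ times $B_\psi[x\psi+t\psi'/N]$. By Lemma \ref{small}, $(r_{i+1}-r_i)/(a_{i+1}-a_i)\in[\kappa/T,1/(\kappa T)]$. Since $r_{i+N}-r_i=-\dot\gamma$, the third claim follows.
\end{proof}

From now on we assume {\bf[A]}. We fix $k=k(N)$ such that $\gamma^{(N)}:=\gamma_k$ is bounded, and write $\psi=\psi_k$ and $\nu_j=\nu_j^k$. Constants $c,C$ do not depend on $N$.

\subsection{Zero-free strip and complex slope}

Write $\psi=h\prod_{j=1}^N\sin\pi(x-\nu_j(t))$ and $W=h'/(Nh)$. The function $W$ is periodic, with mean $\gamma^{(N)}/N$. The following is proved in Appendix \ref{aB}.

\begin{prop}\label{strip}
For every $t_0>0$ there are $r,C>0$ such that, for large $N$ and $t\in[t_0,T]$, the function $W(t,\cdot)$ is holomorphic and bounded by $C$ in $|\Im x|<r$. Moreover $|\partial_t\log h|\le CN$ on the real line.
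\end{prop}

We consider real analytic functions $f=V-i\pi\rho$ on the cylinder $\mathcal C=(0,T)\times\R/\Z$ which satisfy
\begin{equation}\label{Burgers}
\partial_tf+ff'=0,\qquad\kappa\le\rho\le\kappa^{-1},\qquad\int_0^1V\,dx=0,\qquad\rho(t,\cdot)\rightharpoonup\rho_T\ \ (t\uparrow T).
\end{equation}

\begin{lem}\label{slope}
Every subsequence has a further subsequence along which $f_N=-\psi'/(N\psi)$ converges, locally uniformly in a strip $-r(t)<\Im x<0$. The limit $f$ extends analytically across the real line for $0<t<T$, and there it satisfies \eqref{Burgers}.
\end{lem}
\begin{proof}
We have $f_N(z)=-W(z)-N^{-1}\sum_{j=1}^N\pi\cot\pi(z-\nu_j)$ and $\partial_tf_N+f_Nf_N'=f_N''/2N$. So $(f_N)$ is precompact in the strip, up to and including $t=T$. By \eqref{gaps}, a limit has the form
\[
f(t,z)=-W_\infty(t,z)-{\rm p.v.}\!\int_\R\frac{\rho(t,\xi)\,d\xi}{z-\xi},\qquad\kappa\le\rho\le\kappa^{-1},\qquad\rho(T,\cdot)=\rho_T,
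\]
where $W_\infty$ is analytic across the real line and real on it. The limit solves the Burgers equation, and its integral over a period is $-i\pi$.

It remains to extend $f$. We follow Biane's analysis of free convolution \cite{Bia}. Let $t_1=t+\tau$ with $\tau>0$ small, and let $\Phi(z)=z-\tau f(t_1,z)$. For $\Im z=-y<0$,
\[
\Im\Phi=y\,(-1+\tau I+O(\tau)),\qquad I=\int\frac{\rho(t_1,\xi)\,d\xi}{|z-\xi|^2}\asymp\frac1y .
\]
So $\Im\Phi$ vanishes on each vertical line in the strip, and only where $y\asymp\tau$. At such points
\[
\Re\Phi'=1-\tau I+2\tau y^2\int\frac{\rho(t_1,\xi)\,d\xi}{|z-\xi|^4}+O(\tau)\ge c .
\]
Thus the zero set is an analytic graph, which $\Phi$ maps diffeomorphically onto $\R$. Since $f$ is constant along characteristics, $f(t,x)=f(t_1,\Phi^{-1}(x))$ for $x$ just below $\R$. This formula gives the extension.
\end{proof}

\section{Correlation Kernels}\label{s3}
\subsection{Main results}

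\begin{prop}\label{shape}
Exactly one solution $f$ of \eqref{Burgers} satisfies $\rho(t,\cdot)\rightharpoonup\rho_0$ as $t\downarrow0$. It is the limit in Lemma \ref{slope} along the whole sequence.
\end{prop}

For any solution $f$ of \eqref{Burgers}, call a function $F$ on $\mathcal C$ \emph{holomorphic} if $\partial_tF+fF'=0$. This defines a complex structure. Examples on the universal cover are
\[
z_0=x-tf,\qquad z_T=x+(T-t)f .
\]
The positive harmonic functions $\Im z_0=\pi\rho t$ and $-\Im z_T=\pi\rho(T-t)$ tend to zero at the respective ends of $\mathcal C$, so neither end is a puncture. Hence there are $\ell\in(0,\infty)$ and a conformal map $\zeta$ of $(0,T)\times\R$ onto $\{0<\Im\zeta<\ell\}$ with $\zeta(t,x+1)=\zeta(t,x)+1$. Equidistant pins give $f=-i\pi$, $\zeta=x+i\pi t$ and $\ell=\pi T$.

Define
\[
\Psi=\Psi_N=\frac{\psi'+N\bar f\psi}{N(\bar f-f)} .
\]
This function has no zeros, and $\psi=2\Re\Psi$.

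\begin{thm}\label{main}
Assume {\bf[A]}, and let $\beta\in\R$. Then $\Psi'/(N\Psi)\to-f$ locally uniformly. With $S=S_{\gamma^{(N)}-\beta}$ given by \eqref{S},
\begin{align}
K^\beta(\x,\y)&=\frac1\pi\Im\bigg\{\Psi(\x)\bigg[\frac{\zeta'(\y)}{\Psi(\y)}\,S\big(\zeta(\x)-\zeta(\y)\big)-\frac{\overline{\zeta'(\y)}}{\overline{\Psi(\y)}}\,S\big(\zeta(\x)-\overline{\zeta(\y)}\big)\bigg]\bigg\}\nonumber\\
&\quad+o\big(|\Psi(\x)/\Psi(\y)|\big),\label{asym}
\end{align}
locally uniformly for $\x,\y\in(0,T)\times\R$ which are distinct in $\mathcal C$. For the difference $K^\beta-K^0$, the corresponding formula extends to the diagonal.
\end{thm}

\noindent{\bf Remark 1.} The modulus $|\Psi|$ cancels in correlation functions, and $\arg\Psi$ oscillates with frequency $N\pi\rho$. So \eqref{asym} gives every correlation function at distinct macroscopic points up to $o(1)$, once the factors $K(\x,\x)$ are removed by centering.

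\subsection{Amplitudes}

Until Step 2 of Section \ref{s34} we work along a subsequence given by Lemma \ref{slope}. The \emph{amplitude} of a solution $u$ is
\[
F[u]=\frac{u'+N\bar fu}{\psi'+N\bar f\psi},\qquad\text{so that}\quad u=2\Re(F[u]\Psi),\quad u'=-2N\Re(fF[u]\Psi).
\]
The following is proved in Appendix \ref{aC}.

\begin{lem}\label{local}
{\rm(i)} Locally uniformly in $(t,x)$ and $\xi\in\C$,
\[
\psi(t,x+\xi/N)=\Psi e^{-f\xi}+\bar\Psi e^{-\bar f\xi}+o(|\Psi|).
\]
{\rm(ii)} Each point has a disc $U$ around it, with a holomorphic coordinate $z$ and real functions $g_N$ on $U\times U$, having the following properties. The function $g_N(\x,\y)+{\bf1}(t>s)p_{t-s}(x-y)$ is smooth. It solves \eqref{heat} in $\x$ and the time-reversed equation in $\y$. Locally uniformly for $\x\ne\y$,
\begin{equation}\label{gN}
g_N(\x,\y)=\frac1\pi\Im\Big[\frac{\Psi(\x)}{\Psi(\y)}\,\frac{z'(\y)}{z(\x)-z(\y)}\Big]+o\big(|\Psi(\x)/\Psi(\y)|\big).
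\end{equation}
Here $N^{-1}\partial_x$ and $N^{-1}\partial_y$ may be applied, and they insert the factors $-f(\x)$ and $f(\y)$ in the bracket.

\noindent{\rm(iii)} If $u_N$ are solutions on an open set and $F[u_N]$ is locally bounded, then a subsequence of $F[u_N]$ converges locally uniformly to a holomorphic function.
\end{lem}

Differentiating (i) twice in $\xi$ gives $\Psi'/(N\Psi)\to-f$.

\subsection{Boundary conditions}

The pins may be rough, so the boundary layers are controlled by the maximum principle rather than by asymptotics.

\begin{lem}\label{bdry}
Let $t_0>0$ be small. Let $u_N$ be Bloch solutions on $(0,t_0]$ with sources at $a$, whose multipliers are $\pm e^{\alpha_N}$ times that of $\psi$, with $\alpha_N\to\alpha$. Suppose $|F[u_N]|\le1$ on $\{t_0\}\times[0,1]$. Then $F[u_N]$ is locally bounded on $(0,t_0]\times\R$, and every limit $F$ satisfies
\[
|\Im(Fe^{-\alpha z_0})|\le Ct .
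\]
The same holds on $[T-t_0,T)$ for solutions vanishing at all $(T,b_j)$, with $z_T$ and $T-t$ in place of $z_0$ and $t$.
\end{lem}
\begin{proof}
Let $m(x)$ be one of
\[
e^{\alpha_Nx},\qquad e^{\alpha_Nx}(2+\cos2\pi x),\qquad e^{\alpha_Nx}(2+\sin2\pi x).
\]
Let $\chi$ be the combination of boosts \eqref{boost} of $\psi$, with $t_*=0$, which multiplies the sources by $m(a_i)$. By Lemma \ref{local}(i), $F[\chi]=m(z_0)+o(1)$, and
\begin{equation}\label{Bchi}
Q_\chi=(1+o(1))\,4\pi^2\rho^2N^2|F[\chi]\Psi|^2,\qquad NB_\chi[u]=\frac{1+o(1)}{\pi\rho}\,\Im\frac{F[u]}{F[\chi]} .
\end{equation}
These hold locally uniformly for $0<t\le t_0$, if $t_0$ is so small that $\cosh(2\pi\Im z_0)<2$. Then $F[\chi]$ has no zeros and no winding around the circle. The zeros of $\chi$ are the points where $\chi'+N\bar f\chi$ is real, and its argument increases there. So $\chi(t_0,\cdot)$ has $N$ zeros per period, as $\psi$ does. By Lemma \ref{small}, $Q_\chi>0$ on $(0,t_0]$.

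The function $B_\chi[u_N]$ has period $2$, tends to $0$ as $t\downarrow0$, and is at most $C/N$ in modulus at time $t_0$. Apply Lemma \ref{MP} to $\pm u_N-(C/t_0)(x\chi+t\chi'/N)$. By \eqref{barrier},
\[
|B_\chi[u_N]|\le Ct/(t_0N).
\]
By \eqref{Bchi}, this bounds $\Im(F[u_N]/F[\chi])$ by $Ct$ for the three choices of $m$. The numbers $\cos2\pi z_0$ and $\sin2\pi z_0$ are never both real, so these three bounds control $|F[u_N]|$ locally. The first choice gives the stated inequality.

Near $T$ we use boosts with $t_*=T$. Then $\chi(T,\cdot)=m\psi(T,\cdot)$ and $F[\chi]=m(z_T)+o(1)$. Lemma \ref{Qpos} gives $Q_\chi>0$ on $[T-t_0,T]$. The function $B_\chi[u_N]$ vanishes at the points $(T,b_j)$, so Lemma \ref{MP} and \eqref{barrier} give
\[
|B_\chi[u_N]|\le\frac C{t_0}\Big(\frac{T-t}N+\frac{\chi^2}{Q_\chi}\Big).
\]
Since $\chi^2/Q_\chi=O(N^{-2})$ on compact sets, we conclude as before.
\end{proof}

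\subsection{Proofs of the main results}\label{s34}

\noindent{\it Step 1: formula \eqref{asym} along the subsequence.}
It suffices to consider sequences with $\y_N\to\y$, $\gamma^{(N)}\to\gamma$ and $\Psi(\y_N)/|\Psi(\y_N)|\to e^{i\theta}$. Put
\[
u=|\Psi(\y_N)|\,K^\beta(\cdot,\y_N),\qquad g=|\Psi(\y_N)|\,g_N(\cdot,\y_N).
\]
By \eqref{K}, $u$ is a solution away from the translates of $\y_N$. It has sources at $a$ and vanishes at all $(T,b_j)$. The difference $u-g$ is a solution in $U$, and $F[u]$ has multiplier $-e^{\beta-\gamma^{(N)}}$.

Take discs $U_1\Subset U_2\Subset U$ around $\y$, and $t_0$ so small that $U\subset\{t_0<t<T-t_0\}$. Let $M_N$ be the largest of the following three numbers: $1$, the supremum of $|F[u-g]|$ on $U_2$, and the supremum of $|F[u]|$ on
\[
\big([t_0,T-t_0]\times[y-\tfrac12,y+\tfrac12]\big)\setminus U_1 .
\]
By \eqref{gN} and Lemma \ref{bdry}, $F[u]/M_N$ is locally bounded away from the translates of $\y$, and $F[u-g]/M_N$ is locally bounded in $U$. By Lemma \ref{local}(iii), both converge locally uniformly along a subsequence, and we may assume that $1/M_N\to\mu$.

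View the limit $F$ of $F[u]/M_N$ as a function of $\zeta$. It is meromorphic in the strip and has multiplier $-e^{\beta-\gamma}$. Modulo $\Z$, its only possible pole is a simple one at $\zeta(\y)$, with residue $\mu e^{-i\theta}\zeta'(\y)/2\pi i$.

By Lemma \ref{bdry} and Schwarz reflection, the functions $z_0$ and $Fe^{-(\beta-\gamma)z_0}$ extend across $\Im\zeta=0$ and are real there. Hence so does $F$. The same holds at $\Im\zeta=\ell$. Thus $F$ extends to $\C$ with period $2i\ell$, and it satisfies $F(\bar\zeta)=\overline{F(\zeta)}$.

An entire function of period $2i\ell$ is a series in the functions $e^{n\pi\zeta/\ell}$, and these have positive multipliers. So an entire function with this period and a negative multiplier is zero. If $\mu=0$, it follows that $F=0$ and $F[u-g]/M_N\to0$, contrary to the definition of $M_N$. Hence $\mu>0$, and $F$ is determined by its poles. By Appendix \ref{aA},
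\[
\frac F\mu=\frac1{2\pi i}\Big[e^{-i\theta}\zeta'(\y)\,S_{\gamma-\beta}\big(\zeta-\zeta(\y)\big)-e^{i\theta}\,\overline{\zeta'(\y)}\,S_{\gamma-\beta}\big(\zeta-\overline{\zeta(\y)}\big)\Big].
\]
Since $u=2\Re(F[u]\Psi)$, this is \eqref{asym}. The convergence of $F[u-g]$ on $U_2$ gives the statement about $K^\beta-K^0$, because $g$ does not depend on $\beta$.

\medskip\noindent{\it Step 2: the initial condition.}
Exchanging $a$ and $b$ gives a kernel $\widetilde K^0$ with $\widetilde K^0((T-s,y),(T-t,x))=K^0(\x,\y)$. Along a further subsequence, Step 1 applies to it with some density $\tilde\rho$, and $\tilde\rho(T-t,\cdot)\rightharpoonup\rho_0$ as $t\downarrow0$.

Fix $\x$, and take $\y\ne\x$ so close to it that the term with the pole dominates in both versions of \eqref{asym}. After normalization, $\xi\mapsto K^0((t,x+\xi/N),\y)$ converges along a subsequence to a nonzero function of the form $e^{c\xi}\cos(\omega\xi+c')$. One version gives $\omega=\pi\rho(t,x)$ and the other gives $\omega=\pi\tilde\rho(T-t,x)$. So $\rho(t,\cdot)\rightharpoonup\rho_0$.

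\medskip\noindent{\it Step 3: uniqueness.}
Let $\delta$ denote the difference between two solutions of \eqref{Burgers} with the same initial density, and let $\hat\rho$ be the average of their densities. The forms $\rho\,dx-\rho V dt$ and $\omega=V dx-\frac12(V^2-\pi^2\rho^2)dt$ are closed, and $\int_0^1\rho V dx$ is constant in time.

Define $H$ on $\mathcal C$ by $dH=\delta(\rho\,dx-\rho Vdt)$. It is uniformly Lipschitz in $x$, and its mean is affine in $t$. So it tends uniformly to constants $H_0$ and $H_T$ at the two ends. Let $m$ be smooth, nondecreasing, and locally constant near $H_0$ and $H_T$. Since $\int_0^1\delta V dx=0$, Stokes' theorem gives
\[
0=\int m'(H)\,dH\wedge\delta\omega=\int m'(H)\,\hat\rho\,\big((\delta V)^2+\pi^2(\delta\rho)^2\big)\,dx\wedge dt .
\]
Thus $dH=0$ wherever $H\notin\{H_0,H_T\}$. So $H$ is constant and $\delta f=0$. All subsequential limits therefore coincide, which proves Proposition \ref{shape} and Theorem \ref{main}.\qed

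\section{Winding Number and Gaussian Free Field}\label{s4}
\subsection{Winding number}

Let $\w_\eta$ be the discrete Gaussian variable with
\[
{\rm Prob}(\w_\eta=n)\propto e^{-\pi(n-\eta+1/2)^2/2\ell},\qquad n\in\Z,
\]
and put $\eta_N=\ell\gamma^{(N)}/\pi$.

\begin{thm}\label{wind}
Assume {\bf[A]}. There are integers $w_N$ such that $\bE\,z^{w-w_N}-\bE\,z^{\w_{\eta_N}}\to0$, locally uniformly for $z\in\C\setminus\{0\}$.
\end{thm}
\begin{proof}
Apply Step 1 to $u=\psi_{k+1}$, which has no pole, and normalize $F[u]$ by its supremum on $[t_0,T-t_0]\times[0,1]$. Any limit $F$ is a nonzero entire function of period $2i\ell$ which is real on $\R$. Its multiplier is $\lim e^{\gamma_{k+1}-\gamma_k}<1$. So $F=ce^{-n\pi\zeta/\ell}$ with $c$ real and $n\ge1$, and $\gamma_k-\gamma_{k+1}\to n\pi/\ell$.

At the zeros of $\psi$ we have $u/\psi'=\Im F[u]/(N\pi\rho)$. By the interlacing in \eqref{gaps}, these values all have the same sign. So $\Im F$ does not change sign in the strip, and $n=1$. The same argument applies with $k+i$ in place of $k$, for each fixed $i$.

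Comparing zeros and quasi-periodicity with those of $D$, we find an integer $w_N$ such that
\[
\sum_wZ_wz^{w-w_N}={\rm const}\cdot\prod_{j>k}(1+e^{\gamma_j}z)\prod_{j\le k}(1+e^{-\gamma_j}z^{-1}).
\]
We have shown that $\gamma_{k+i}-\gamma_k\to-i\pi/\ell$ for each integer $i$, and \eqref{gaps} gives dominated convergence. Jacobi's triple product identity completes the proof.
\end{proof}

\subsection{Fluctuations of the density}

The Dirichlet Green function of $\mathcal C$ is
\[
\mathcal G(\x,\y)=-\frac1{2\pi}\log\bigg|\frac{\vartheta_1(\zeta(\x)-\zeta(\y))}{\vartheta_1(\zeta(\x)-\overline{\zeta(\y)})}\bigg|-\frac{\Im\zeta(\x)\Im\zeta(\y)}\ell .
\]
For $\varphi\in C_c^\infty(\mathcal C)$ put $L_t=\sum_{j=1}^N\varphi(t,x_j(t))$ and $L=\int_0^TL_t\,dt$.

\begin{thm}\label{GFF}
Assume {\bf[A]}. Along any subsequence on which $\eta_N\to\eta$,
\[
(L-\bE L,\ w-w_N)\ \Longrightarrow\ \Big(G+\frac{\w_\eta-\bE\w_\eta}\ell\int_{\mathcal C}\varphi'\,\Im\zeta\,d\x,\ \ \w_\eta\Big).
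\]
Here $G$ is independent of $\w_\eta$ and centered Gaussian, with variance $\pi^{-1}\iint\varphi'(\x)\varphi'(\y)\,\mathcal G(\x,\y)\,d\x\,d\y$.
\end{thm}
\begin{proof}
We first show that the centered moments of $L_t$ under $\bP^\beta$ are bounded, uniformly in $t$ and $N$. Given $w$, the paths have a Gaussian law conditioned on a convex set. The functional $L_t$ is $\sqrt T\|\varphi'\|_\infty$-Lipschitz in the Cameron--Martin norm, so it is conditionally sub-Gaussian with a uniform constant \cite{Led}. The usual monotone coupling of noncolliding bridges \cite{CH} applies to the constraints $x_j<x_{j+1}$, $j\in\Z$, and orders the paths with windings $w$ and $w+1$. The sum $\sum_jx_j(t)$ is independent of the constraints, so its mean increases by $t/T$. Hence $|\bE[L_t\,|\,w+1]-\bE[L_t\,|\,w]|\le\|\varphi'\|_\infty$. The moment bound now follows from Theorem \ref{wind}.

For distinct times and $n\ge2$, the joint cumulant of $L_{t_1},\dots,L_{t_n}$ is the integral of $\prod_i\varphi(\x_i)$ against
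\[
(-1)^{n-1}\sum_{n\text{-cycles }\sigma}\ \prod_iK^\beta(\x_i,\x_{\sigma(i)}).
\]
Let the superscripts $+$ and $-$ denote a quantity and its complex conjugate. Then \eqref{asym} has main term
\[
\sum_{\epsilon,\epsilon'=\pm}\frac{\epsilon'\,\Psi^\epsilon(\x)\,\zeta'(\y)^{\epsilon'}}{2\pi i\,\Psi^{\epsilon'}(\y)}\,S\big(\zeta(\x)^\epsilon-\zeta(\y)^{\epsilon'}\big).
\]
In a cyclic product the moduli $|\Psi|$ cancel. A term in which some point carries two different signs contains $(\Psi/\bar\Psi)^{\pm1}$. Its integral tends to zero, because $N^{-1}(\arg\Psi)'\to\pi\rho>0$.

The remaining terms are evaluated by \eqref{cum}. With $\w=\w_{\eta-\ell\beta/\pi}$, the cumulant density converges weakly to
\[
{\rm cum}_n(\w)\prod_{i=1}^n\Big(-\frac{\Im\zeta'(\x_i)}\ell\Big)+\frac{\delta_{n,2}}\pi\,\partial_{x_1}\partial_{x_2}\mathcal G(\x_1,\x_2).
\]
In the same way, the last statement of Theorem \ref{main} and \eqref{const} show that $(K^\beta-K^0)(\x,\x)$ converges weakly to $-(\bE\w-\bE\w_\eta)\Im\zeta'(\x)/\ell$.

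We integrate over the times, using dominated convergence. Under $\bP^\beta$, all cumulants of $L-\bE L$ then converge to those of the claimed limit tilted by $e^{-\beta\w_\eta}$. These laws are determined by their moments. Together with Theorem \ref{wind}, this gives the convergence of $\bE[e^{-\beta(w-w_N)+i\theta(L-\bE L)}]$ for all real $\beta$ and $\theta$, which proves the theorem.
\end{proof}

\section{Concluding Remarks}\label{s5}

We have shown that the elliptic functions which solve the equidistant case govern the large $N$ behavior for all pins satisfying {\bf[A]}. The limit densities determine the modulus $2i\ell$, and a single zero of the Karlin--McGregor determinant determines the characteristic $\eta_N$.

Intervals are obtained by reflection. If $a$ and $b$ are symmetric under $x\mapsto-x$, restriction to odd functions shows that $K^0(\x,\y)-K^0(\x,(s,-y))$ is the kernel of noncolliding bridges in $[0,\frac12]$. The wall at $0$ is absorbing. The wall at $\frac12$ is absorbing for odd $N$ and reflecting for even $N$. So Theorem \ref{main} also covers general pins with the boundary conditions of the types $B$, $B^\vee$, $C$, $C^\vee$ and $BC$ in \cite{Kat}. We have not treated type $D$.

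Assumption {\bf[A]} excludes atoms and empty regions, and hence the phase transition studied in \cite{GM,LW}. Extending Proposition \ref{strip} to the liquid region of such systems remains open. Our compactness argument also gives no rate of convergence.

\appendix
\section{The Jacobi Theta Functions}\label{aA}

We use the notation of \cite{Kat}, with $q=e^{-2\pi\ell}$:
\[
\vartheta_0(v)=\sum_{n\in\Z}(-1)^nq^{n^2}e^{2\pi inv},\qquad\vartheta_1(v)=i\sum_{n\in\Z}(-1)^nq^{(n-1/2)^2}e^{(2n-1)\pi iv}.
\]
For real $\gamma$, the function \eqref{S} is real on $\R$. It has simple poles on $\Z+2i\ell\Z$, with residue $1$ at $0$, and
\[
S_\gamma(v+1)=-e^{-\gamma}S_\gamma(v),\qquad S_\gamma(v+2i\ell)=S_\gamma(v).
\]
Poisson summation gives $\vartheta_0(\eta)=(2\ell)^{-1/2}\sum_ne^{-\pi(n-\eta+1/2)^2/2\ell}$. Hence
\begin{equation}\label{const}
S_\gamma(v)=\frac1v-\frac\pi\ell\Big(\bE\w_\eta+\frac12\Big)+O(v).
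\end{equation}
With $E=\vartheta_1/\vartheta_1'(0)$ and $\Sigma=\sum_i(v_i-v_i')$, Frobenius' determinant formula is
\[
\det[S_\gamma(v_i-v_j')]=e^{-\gamma\Sigma}\,\frac{\vartheta_0(\Sigma-\eta)}{\vartheta_0(\eta)}\,\frac{\prod_{i<j}E(v_i-v_j)E(v_j'-v_i')}{\prod_{i,j}E(v_i-v_j')} .
\]
Put $v_i=v_i'+\varepsilon_i$, multiply by $\prod_iE(\varepsilon_i)$, take logarithms, and extract the coefficient of $\varepsilon_1\cdots\varepsilon_n$. For $n\ge2$ this gives
\begin{equation}\label{cum}
(-1)^{n-1}\!\!\sum_{n\text{-cycles }\sigma}\prod_iS_\gamma(v_i-v_{\sigma(i)})=\Big(-\frac\pi\ell\Big)^n{\rm cum}_n(\w_\eta)-\delta_{n,2}\Big[\frac\pi\ell+(\log\vartheta_1)''(v_1-v_2)\Big].
\end{equation}

\section{Proof of the Zero-Free Strip}\label{aB}

Substitute $\psi=h\prod_j\sin\pi(x-\nu_j)$ into \eqref{heat}. Since $\partial_t\log h$ has no poles at the $\nu_j$, we get
\begin{equation}\label{B1}
\frac{\partial_t\log h}N=\frac{W^2}2+\frac{W'}{2N}+\frac1N\sum_{j=1}^N\big(W(x)-W(\nu_j)\big)\pi\cot\pi(x-\nu_j)-\frac{\pi^2}2 .
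\end{equation}
Put $d_j=\nu_j-x$, and take sums over $j\in\Z$ symmetrically. Differentiation gives
\begin{equation}\label{B2}
\partial_tW=WW'+\frac{W''}{2N}+\frac1N\sum_{j\in\Z}\frac{W(\nu_j)-W(x)-d_jW'(x)}{d_j^2} .
\end{equation}
Each summand equals $\int_0^1(1-\sigma)W''(x+\sigma d_j)\,d\sigma$. Differentiating $n\ge1$ times and integrating by parts, we find for $v=W^{(n)}$ that
\begin{equation}\label{B3}
\partial_tv=Wv'+\frac{v''}{2N}+\sum_{i=1}^n\binom niW^{(i)}W^{(n+1-i)}+\frac1N\sum_{j\in\Z}\frac{(n+1)(A_{d_j}v-v)-d_jv'}{d_j^2},
\end{equation}
where $A_dv(x)=n\int_0^1(1-\sigma)^{n-1}v(x+\sigma d)\,d\sigma$ is an average of $v$. By \eqref{gaps},
\begin{equation}\label{B4}
\frac1N\sum_{d_j>R}d_j^{-2}\ge\frac c{R+1/N}\qquad(R\ge0).
\end{equation}
Fix $t_0>0$. We prove Proposition \ref{strip} on $[4t_0,T]$, which suffices.

\medskip\noindent{\it Step 1: oscillation.}
At a minimum of $v=W'$, equation \eqref{B3} gives $\partial_tv\ge v^2$. Hence $W'\ge-1/t$. By periodicity, the oscillation of $W$ is at most $L=1/t_0$ for $t\ge t_0$, and $W$ is bounded.

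\medskip\noindent{\it Step 2: Lipschitz bound.}
Let $\Omega(s)=\int_0^s(1+\sqrt\sigma)^{-2}d\sigma$. This function is concave and unbounded, with $\Omega''(0+)=-\infty$. Put $\omega(t,\xi)=\delta\,\Omega(\xi/r(t))$, where $r(t)=r_1(t-t_0)$ and $\delta,r_1$ are small constants. We claim that
\[
W(t,y)-W(t,x)<\omega(t,y-x)\qquad\text{for }x<y,\ t>t_0 .
\]
This holds for $t$ close to $t_0$. Since $W$ is smooth and $\Omega''(0+)=-\infty$, it cannot first fail in the limit $y\to x$. So at a first time of failure there is equality at some $\xi=y-x>0$. There we have
\[
\omega\le L,\qquad W'(x)=W'(y)=\omega',\qquad W''(y)-W''(x)\le2\omega'' .
\]
Put $\widehat W(z)=W(z)-\omega'z$ and $e=\widehat W(y)-\widehat W(x)=\omega-\xi\omega'>0$. By concavity, $\widehat W(z)\le\widehat W(y)$ for $z\ge x$, and $\widehat W(z)\ge\widehat W(x)$ for $z\le y$. The difference of the summands of \eqref{B2} at $y$ and at $x$ is
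\[
\frac{\widehat W(\nu_j)-\widehat W(y)}{(\nu_j-y)^2}-\frac{\widehat W(\nu_j)-\widehat W(x)}{(\nu_j-x)^2} .
\]
It is always nonpositive, and it is at most $-e/(\nu_j-x)^2$ when $\nu_j>y$. By \eqref{B4},
\[
\partial_t\omega\le\partial_t\big(W(y)-W(x)\big)\le\omega\omega'+\frac{\omega''}N-\frac{ce}{\xi+1/N}.
\]
Put $s=\xi/r$. Since $\delta\Omega(s)\le L$, the variable $s$ is bounded, and we can choose $r_1$ (depending on $\delta$) so that $r_1s\le\delta\Omega(s)$. The last inequality then implies
\begin{equation}\label{B5}
2\delta\Omega\cdot s\Omega'\ \ge\ \frac{s^2|\Omega''|}{N\xi}+c\,(\Omega-s\Omega')\,\frac{N\xi}{N\xi+1} .
\end{equation}
Take $\delta\le L$ and $\varepsilon=1/(8L)$. We have $s|\Omega''|/\Omega'=\sqrt s/(1+\sqrt s)$ and $\delta\Omega\le L\min(1,s)$. So if $N\xi\le\varepsilon$, the first term on the right of \eqref{B5} exceeds the left side. If $N\xi>\varepsilon$, the second term exceeds it for small $\delta$, because $s\Omega\Omega'/(\Omega-s\Omega')$ is bounded on $(0,\infty)$.

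This contradiction proves the claim. Therefore $|W'|\le C$ for $t\ge2t_0$, and \eqref{B1} gives $|\partial_t\log h|\le CN$.

\medskip\noindent{\it Step 3: a thin strip.}
Let $t=3t_0$ and $x_0\in\R$. Write $\psi=(x-\nu_j)\tilde\psi$, where $\nu_j$ is the zero nearest to $x_0$. By \eqref{gaps} and Step 2, near $(t,x_0)$ we have
\[
|\partial_x\log\tilde\psi|\le CN\log N,\qquad|\partial_t\nu_i|\le C\log N,\qquad|\partial_t\log\tilde\psi|\le CN\log^2N .
\]
So on the parabolic box $|x-x_0|\le N^{-2}$, $t-N^{-3}\le t'\le t$,
\[
|\psi|\le C\,|\tilde\psi(t,x_0)|\,\big(N^{-2}+|x_0-\nu_j(t)|\big).
\]
By the interior analyticity estimate for the heat equation, the same bound holds at time $t$ on a complex disc of radius $cN^{-2}$. Hence $|\tilde\psi|\le C|\tilde\psi(t,x_0)|$ on a smaller disc, and $\tilde\psi$ has no zeros on a still smaller one, of comparable radius.

It follows that $W$ is holomorphic, with $|W'|\le N^C$, in $|\Im x|\le cN^{-2}$. Since $|W'|\le C$ on $\R$, the three lines theorem gives $|W'|\le C$ in $|\Im x|\le N^{-3}$.

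\medskip\noindent{\it Step 4: widening the strip.}
Put $b_n(t)=A\,n!/(n^2r(t)^{n-1})$, where now $r$ is nondecreasing with $r(3t_0)=N^{-3}/2$. For a large constant $A$, Cauchy's estimate gives $|W^{(n)}|<b_n$ at time $3t_0$ for all $n\ge1$. Also $|W'|<b_1$ at all later times.

We show by induction on $n\ge2$ that $|W^{(n)}|<b_n$ persists. At a first point of equality, say $v=W^{(n)}=b_n$, we have $v'=0$ and $v''\le0$. The quadratic sum in \eqref{B3} is at most
\[
\frac{A^2n!}{r^{n-1}}\sum_{i=1}^n\frac1{i^2(n+1-i)}\le CA\,nb_n .
\]
Integration by parts gives $|A_dv|\le2nb_{n-1}/|d|\le8rb_n/|d|$. So each summand in the last sum of \eqref{B3} is nonpositive, and it is at most $-nb_n/(2d_j^2)$ when $d_j>16r$. By \eqref{B4},
\[
-\frac{\dot r}r\,nb_n\le\partial_tv\le\Big(CA-\frac{c_1}{r+1/N}\Big)nb_n .
\]
The case $v=-b_n$ is the same.

Let $r$ solve $\dot r=c_1r/(2(r+1/N))$ until it reaches a small constant $r_*$, and keep it constant afterwards. If $CA<c_1/(4r_*)$ and $N$ is large, the last inequality is impossible. The value $r_*$ is reached after a time $2r_*/c_1+o(1)$, which is less than $t_0$ for small $r_*$. So $|W^{(n)}|\le A\,n!\,r_*^{1-n}$ on $[4t_0,T]$, and $W$ is holomorphic and bounded in $|\Im x|<r_*/2$.\qed

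\section{Saddle Point Analysis}\label{aC}

We prove Lemma \ref{local} near a point $\x_0$. Choose $t_1$ slightly later than $\x_0$, and let the disc $U$ be much smaller than this time difference. Put $\tau=t_1-t$ and $\sigma=t_1-s$.

Let $\Lambda$ be a primitive of $-f(t_1,\cdot)$. It is holomorphic in a strip $|\Im z|<r'$, where $r'$ does not depend on how close $t_1$ is to $\x_0$. In the lower half of this strip, $\Lambda_N=N^{-1}\log\psi(t_1,\cdot)$ converges to $\Lambda$ after subtracting a constant. The phase
\[
\Theta_\x(z)=\Lambda(z)+\frac{(z-x)^2}{2\tau}
\]
has $\tau\Theta_\x''=1+O(\tau)$. Its critical point is $z(\x)=x+\tau f(\x)$, which lies in the lower half-plane. This is a holomorphic coordinate on $U$, with $z'=1/(\tau\Theta_\x'')$. Below, Laplace's method is applied with $\Lambda_N$ in place of $\Lambda$, at saddle points which converge to $z(\x)$.

\medskip\noindent{\it Proof of {\rm(i)}.}
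Inverting the heat flow, we have
\[
\psi(\x)=\frac1i\sqrt{\frac N{2\pi\tau}}\int\psi(t_1,z)\,e^{N(z-x)^2/2\tau}\,dz
\]
along the vertical line through $z(\x)$. Run the heat flow from time $t_1/2$ and use Proposition \ref{strip}. This bounds the normalized $|\psi(t_1,z)|$ by $e^{CN+N(\Im z)^2/t_1}$. So for small $\tau$ the part $|\Im z|\ge r'/2$ is negligible.

For $-r'/2\le\Im z\le0$ we have $\Re\Lambda_N\le\Re\Lambda+o(1)$ uniformly, because $|\sin\pi(z-\nu_j)|$ increases with $|\Im z|$. On the line, $\Re\Theta_\x$ has a strict maximum at $z(\x)$. Hence the lower half of the line contributes $(1+o(1))\Psi_*(\x)$, where $\Psi_*$ is $(\tau\Theta_\x'')^{-1/2}$ times the integrand at the saddle point. The upper half contributes the complex conjugate.

Replacing $x$ by $x+\xi/N$ multiplies these two terms by $e^{-f\xi}$ and $e^{-\bar f\xi}$, up to $1+o(1)$. This proves (i) with $\Psi_*$ in place of $\Psi$, and it then shows that $\Psi=(1+o(1))\Psi_*$.

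\medskip\noindent{\it Proof of {\rm(ii)}.}
We use a local version of the double contour integrals of Br\'ezin--Hikami and Johansson \cite{Joh}; compare also \cite{H2}. Let $\Gamma$ be a short upward vertical segment and $\Gamma'$ a short rightward horizontal segment, both centered at $z_c=z(\x_0)$. Shrink $U$ so that $z(U)$ is much smaller than these segments. With $k=N/(2\pi i\sqrt{\tau\sigma})$, define
\begin{align*}
J&=\frac k{2\pi i}\int_\Gamma dz\int_{\Gamma'}d\omega\ \frac{\psi(t_1,z)}{\psi(t_1,\omega)}\,\frac{e^{N(z-x)^2/2\tau-N(\omega-y)^2/2\sigma}}{z-\omega},\\
R&=k\int_{z_c}^{\bar z_c}e^{N\varpi(z)}dz,\qquad\varpi(z)=\frac{(z-x)^2}{2\tau}-\frac{(z-y)^2}{2\sigma},\\
g_N&=2\Re J+R-{\bf1}(t>s)\,p_{t-s}(x-y).
\end{align*}
The function $2\Re J+R$ is smooth and solves both equations. By the Plemelj formula, it does not change when the contours are deformed with fixed endpoints, provided that $z_c$ denotes their crossing point.

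For $\x\ne\y$, deform $\Gamma$ to pass through $z(\x)$ and $\Gamma'$ to pass through $z(\y)$. Keep them within the angle $\pi/8$ of the vertical and horizontal directions, and let each avoid the other saddle point. Then $\Re\Theta_\x$ has a strict maximum on $\Gamma$ at $z(\x)$, and $\Re\Theta_\y$ has a strict minimum on $\Gamma'$ at $z(\y)$. The singularity at the crossing is integrable, so Laplace's method gives
\[
J=\frac{1+o(1)}{2\pi i}\,\frac{\Psi(\x)}{\Psi(\y)}\,\frac{z'(\y)}{z(\x)-z(\y)} .
\]
Moreover, $|e^{N\varpi(z_c)}|$ is exponentially small compared with $|\Psi(\x)/\Psi(\y)|$.

If $t\le s$, then $\Re\varpi$ is largest at the ends of the segment $[z_c,\bar z_c]$, so $R$ is negligible. If $t>s$, the integral of $ke^{N\varpi}$ over a full vertical line equals $p_{t-s}(x-y)$. So $R-p_{t-s}$ consists of two conjugate tails. We turn the lower tail in a direction $d=(\pm1-i)/\sqrt2$. The quadratic part of $\varpi$ is purely imaginary along this ray. Since $\Im\varpi'(z_c)<0$, one choice of sign gives $\Re(d\,\varpi'(z_c))\le-|\varpi'(z_c)|/\sqrt2$. This quantity is bounded away from zero, locally uniformly for $\x\ne\y$. So the tails are negligible as well.

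This proves \eqref{gN}. The derivatives are obtained by differentiating under the integral signs.

\medskip\noindent{\it Proof of {\rm(iii)}.}
On a disc $U'\Subset U$, Green's formula for the heat equation gives, for one orientation of the boundary,
\[
u(\x)=\oint_{\partial U'}\Big[u\,g_N\,dy+\frac1{2N}\big(u'g_N-u\,\partial_yg_N\big)\,ds\Big].
\]
If $F[u]$ is bounded on $\partial U'$, then $|u|+|u'|/N\le C|\Psi|$ there. By \eqref{gN},
\[
F[u](\x)=\oint_{\partial U'}\frac{m_N(d\y)}{z(\x)-z(\y)}+o(1)
\]
locally uniformly in $U'$, where the complex measures $m_N$ have bounded total variation. Montel's theorem finishes the proof.\qed

\end{document}
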